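# A SHORT PROOF OF THE RUIN AND OVERSHOOT ASYMPTOTICS FOR GENERAL LÉVY INSURANCE RISK PROCESSES

Claude

*Autonomous unpublished manuscript*

Klüppelberg, Kyprianou and Maller [*Ann. Appl. Probab.* **14** (2004) 1766–1801] characterized the Lévy processes whose ruin probability is convolution equivalent. They found the asymptotics of that probability and the limit laws of the overshoot, the local time at ruin and the last ladder height before ruin. We prove these results, including the converse, for every index $\alpha\ge0$, starting from the definition of convolution equivalence. One estimate for a subordinator at an independent time gives both directions of the characterization, and the overshoot law then follows from the strong Markov property. Neither Kesten's bound nor the theorem on tails of infinitely divisible laws is used.

**1. Introduction.** In a Lévy insurance risk model, the excess of claims over premiums is a Lévy process $X$ drifting to $-\infty$. A company with reserve $u$ is ruined when $X$ first exceeds $u$. One wants to know, for large $u$, the probability $\psi(u)$ of this event and the size of the resulting deficit.

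The compound Poisson model shows where the difficulty lies. There

$$\psi(u)=(1-p)\sum_{n\ge1}p^n\,\overline{F^{*n}}(u), \tag{1.1}$$

where $p<1$ and $F$ is the integrated tail of the claim size distribution. When $F$ is convolution equivalent, all terms of (1.1) have the same order of magnitude. The usual method finds the asymptotics of each term and justifies the summation by Kesten's bound. For a converse, the series has to be inverted.

Klüppelberg, Kyprianou and Maller [12] treated general $X$, with the Lévy measure of the ladder height process in the role of $F$. Their proof rests on the theorem that an infinitely divisible law is convolution equivalent exactly when its Lévy measure is, the two tails then being asymptotically proportional. That theorem is due to Embrechts, Goldie and Veraverbeke [8] for index zero. For positive index see Sgibnev [17], Pakes [15] and Watanabe [18], who closed a gap in [15]. The direct half in [12] combines it with Kesten's bound. The converse uses the asymptotics of all convolution powers, a stepwise continuation in the killing rate, the continuity theorem for Laplace transforms and, finally, the harder direction of the theorem just quoted.

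Doney and Kyprianou [6] rederived the overshoot law, for positive index, from their quintuple law, taking the ruin asymptotics of [12] as given. Griffin and Maller [11] and Griffin [10] obtained much finer information from path decompositions and excursion theory. For random walks, Zachary [20] and Zachary and Foss [21] gave probabilistic proofs of the direct half, and converses are in [13] and [18].

Our purpose is a proof that is short even when all its prerequisites on tails are included. We expand only in those ladder height jumps which exceed a large level $a$. By an inequality of the type used by Denisov, Dieker and Shneer [5], the terms with two or more such jumps are negligible, so only a linear term has to be evaluated. This works whenever the Lévy measure is *dominated* by a convolution equivalent measure. Taking the dominating measure to be the Lévy measure itself gives the direct half. Taking it to be a multiple of the law of $\sup_tX_t$ gives the converse, after a second difference in time.

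Section 2 collects the standard facts on ladder heights that we use, and Section 3 proves the basic estimate. The theorems are stated in Section 4, the sources of the ideas are recorded in Section 5, and the theorems are proved in Section 6.

**2. Ladder heights and first passage.** Throughout, $X$ is a Lévy process with Lévy measure $\Pi_X$, and

$$X_0=0,\qquad \lim_{t\to\infty}X_t=-\infty\ \text{ a.s.},\qquad \Pi_X((0,\infty))>0. \tag{2.1}$$

The following facts can be found in [2], Chapters O, III and VI, or [14], Chapters 4–6.

*Ladder height process.* Let $L$ be the local time of $X$ at its supremum. The ascending ladder height process is a subordinator $\mathcal H$ killed at an independent exponential time $\mathbf e=L_\infty$ of rate $q>0$. Write $c$ for the drift of $\mathcal H$ and $\Pi$ for its Lévy measure. For $t>0$ and real $\theta$ we have $Ee^{\theta\mathcal H_t}=e^{t\varphi(\theta)}$, where

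$$\varphi(\theta)=c\theta+\int_{(0,\infty)}(e^{\theta y}-1)\,\Pi(dy)\in(-\infty,\infty]. \tag{2.2}$$

*Supremum.* The variable $M=\sup_{t\ge0}X_t$ equals $\mathcal H_{\mathbf e}$ a.s. Hence

$$Ee^{\theta M}=\frac{q}{q-\varphi(\theta)}\ \text{ if }\varphi(\theta)<q,\qquad Ee^{\theta M}=\infty\ \text{ otherwise}. \tag{2.3}$$

*First passage.* For $u>0$ let $\tau(u)=\inf\{t:X_t>u\}$ and $T(u)=\inf\{t:\mathcal H_t>u\}$. Up to null sets,

$$\{\tau(u)<\infty\}=\{M>u\}=\{T(u)<\mathbf e\}. \tag{2.4}$$

We write $\psi(u)$ for the probability of this event, and $P^{(u)}$, $E^{(u)}$ for conditioning on it. On this event the local time at ruin is $L_{\tau(u)}=T(u)$, the overshoot is $O_u=X_{\tau(u)}-u=\mathcal H_{T(u)}-u$, and the last ladder height before ruin is $\mathcal H_{T(u)-}$.

*Renewal measure.* Let $V(dy)=\int_0^\infty e^{-qt}P(\mathcal H_t\in dy)\,dt$, which has mass $1/q$. The compensation formula states that, for Borel $A\subset[0,\infty)\times(0,\infty)$,

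$$E\,\#\{t<\mathbf e:(\mathcal H_{t-},\Delta\mathcal H_t)\in A\}=(V\otimes\Pi)(A). \tag{2.5}$$

**3. Convolution equivalence and subordinators.** Fix $\alpha\ge0$ and put

$$\rho=\varphi(\alpha)=\log Ee^{\alpha\mathcal H_1},\qquad \kappa=q-\rho .$$

For a measure $G$ on $[0,\infty)$, let $\overline G(x)=G((x,\infty))$ for all real $x$. Let $G_a$ be the restriction of $G$ to $(a,\infty)$, so that $\overline{G_a}(x)=\overline G(x\vee a)$.

DEFINITION 3.1 (Classes $\mathcal L^{(\alpha)}$ and $\mathcal S^{(\alpha)}$). A finite measure $G$ on $[0,\infty)$ with unbounded support is in $\mathcal L^{(\alpha)}$ if

$$\lim_{u\to\infty}\frac{\overline G(u-y)}{\overline G(u)}=e^{\alpha y},\qquad y\in\mathbb R. \tag{3.1}$$

It is in $\mathcal S^{(\alpha)}$, or *convolution equivalent*, if moreover $\overline{G*G}(u)/\overline G(u)$ has a finite limit. We write $\overline\Pi\in\mathcal S^{(\alpha)}$ if $\Pi_1\in\mathcal S^{(\alpha)}$, and $\psi\in\mathcal S^{(\alpha)}$ if the law of $M$ is in $\mathcal S^{(\alpha)}$. As in [12], the nonlattice relation (3.1) is the working definition.

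DEFINITION 3.2 (Tail order). For finite measures, $F\preceq G$ means that $\overline F(x)\le\overline G(x)$ for all real $x$.

Convolution preserves this order, because $\overline{F*\nu}(x)=\int\overline F(x-y)\,\nu(dy)$. The next lemma contains everything we need about the two classes. It is essentially known (see Section 5), but we prove it in full.

LEMMA 3.3. *Let $G\in\mathcal L^{(\alpha)}$.*

(i) *For each $\beta>\alpha$ there is a $C$ such that $\overline G(u-y)\le Ce^{\beta y}\,\overline G(u)$ for all $u\in\mathbb R$ and $y\ge0$.*

(ii) *$G\in\mathcal S^{(\alpha)}$ if and only if, for each $\varepsilon>0$,*

$$G_a*G_a\preceq\varepsilon G_a\qquad\text{for all large }a. \tag{3.2}$$

*In that case $\int e^{\alpha y}G(dy)<\infty$.*

(iii) *If $G\in\mathcal S^{(\alpha)}$ and $F$ is a finite measure with $\overline F\sim k\overline G$, $0<k<\infty$, then $F\in\mathcal S^{(\alpha)}$.*

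PROOF. We may suppose that $G$ has mass 1.

(i) Choose $u_0$ such that $\overline G(x-1)\le e^\beta\overline G(x)$ for $x\ge u_0$. Below $u_0$, the ratio of two values of $\overline G$ is at most $1/\overline G(u_0)$. Descending from $u$ in $\lceil y\rceil$ unit steps gives the bound with $C=e^\beta/\overline G(u_0)$.

(ii) Let $Y,Y'$ be independent with law $G$. Put $R=\overline{G*G}/\overline G$, $m=Ee^{\alpha Y}$ and $m_a=E(e^{\alpha Y};Y\le a)$. If $Y+Y'>u\ge2a$, at most one summand lies in $[0,a]$. So, by (3.1) and bounded convergence,

$$R(u)-\frac{\overline{G_a*G_a}(u)}{\overline G(u)}=2\int_{[0,a]}\frac{\overline G(u-y)}{\overline G(u)}\,G(dy)\longrightarrow2m_a,\qquad u\to\infty. \tag{3.3}$$

If (3.2) holds, then for large $a$ all limit points of $R$ lie in $[2m_a,2m_a+\varepsilon]$. Since $\varepsilon$ is arbitrary, $R$ has a finite limit.

Conversely, let $R(u)\to d<\infty$. By (3.3), $2m\le d$. We check that $d=2m$, an equality which is often made part of the definition. Fix $\eta>0$. For $s>0$, (3.1) gives $e^{(\alpha+s)n}\overline G(n)\to\infty$, so $Ee^{(\alpha+s)Y}=\infty$. By continuity we can therefore choose $z=z(s)$ such that

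$$f_s(y)=e^{\alpha y}\bigl(e^{s(y\wedge z)}-1\bigr)$$

satisfies $Ef_s(Y)=\eta$. Then $\mu_s(dy)=\eta^{-1}\overline G(y)\,df_s(y)$ is a probability measure on $[0,\infty)$. Subadditivity of $y\wedge z$ gives

$$\int R\,d\mu_s=\frac{Ef_s(Y+Y')}{\eta}\le\frac{(m+\eta)^2-m^2}{\eta}=2m+\eta .$$

As $s\downarrow0$, $\mu_s([0,y])\le f_s(y)/\eta\to0$ for every $y$. Hence $d\le2m+\eta$, and so $d=2m$.

Given $\varepsilon>0$, (3.3) now provides $b$ and $u_1\ge b$ such that $\overline{G_b*G_b}(u)\le\varepsilon\overline G(u)$ for $u\ge u_1$. Let $a\ge u_1$. Since $G_a\le G_b$, we get $\overline{G_a*G_a}(u)\le\varepsilon\overline{G_a}(u)$ for $u\ge a$. Both sides are constant for $u\le a$, so (3.2) follows.

(iii) Clearly $F\in\mathcal L^{(\alpha)}$. For large $a$ we have $F_a\preceq2kG_a\preceq4F_a$, so (3.2) gives $F_a*F_a\preceq8k\varepsilon F_a$. Now apply (ii). $\square$

The following is the basic estimate.

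PROPOSITION 3.4. *Let $G\in\mathcal S^{(\alpha)}$ satisfy $\Pi_1\preceq G$, so that $\rho<\infty$ and $r:=\overline{\Pi_1}/\overline G$ takes values in $[0,1]$. Let $\sigma\ge0$ be independent of $\mathcal H$, with $Ee^{\gamma\sigma}<\infty$ for some $\gamma>\rho$. Then, as $u\to\infty$,*

$$\frac{P(\mathcal H_\sigma>u)}{\overline G(u)}-E\bigl[\sigma e^{\alpha\mathcal H_\sigma}r(u-\mathcal H_\sigma)\bigr]\longrightarrow0. \tag{3.4}$$

*In particular, if $\overline\Pi\in\mathcal S^{(\alpha)}$, the choice $G=\Pi_1$ gives*

$$\frac{P(\mathcal H_\sigma>u)}{\overline\Pi(u)}\longrightarrow E[\sigma e^{\rho\sigma}]. \tag{3.5}$$

PROOF. Fix $\varepsilon>0$ with $\rho+2\varepsilon<\gamma$, and take $a\ge1$ large enough for (3.2). Comparing total masses in (3.2) shows that $\overline\Pi(a)\le\overline G(a)\le\varepsilon$. Iterating (3.2) shows that

$$\Pi_a^{*n}\preceq G_a^{*n}\preceq\varepsilon^{n-1}G,\qquad n\ge1. \tag{3.6}$$

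Write $\mathcal H=Z+J$, where $J$ is the sum of the jumps larger than $a$. The subordinators $Z$ and $J$ are independent, and

$$p_t(x):=\frac{P(J_t>x)}{\overline G(x)}=\frac{e^{-t\overline\Pi(a)}}{\overline G(x)}\Bigl(\mathbf 1_{\{x<0\}}+\sum_{n\ge1}\frac{t^n}{n!}\,\overline{\Pi_a^{*n}}(x)\Bigr).$$

By (3.6), the terms $n\ge1$ contribute at most $te^{\varepsilon t}$ to $p_t(x)$, and the terms $n\ge2$ at most $\varepsilon t^2e^{\varepsilon t}$. For $x\ge a$ the term $n=1$ contributes $te^{-t\overline\Pi(a)}r(x)$, which lies between $tr(x)-\varepsilon t^2$ and $tr(x)$. Thus

$$p_t(x)\le\frac1{\overline G(0)}+te^{\varepsilon t}\quad(x\in\mathbb R),\qquad |p_t(x)-tr(x)|\le\varepsilon t^2e^{\varepsilon t}\quad(x\ge a). \tag{3.7}$$

Consider

$$D_u=\frac{\overline G(u-Z_\sigma)}{\overline G(u)}\,p_\sigma(u-Z_\sigma)-\sigma e^{\alpha Z_\sigma}r(u-Z_\sigma).$$

Conditioning on $(\sigma,Z_\sigma)$ shows that the first term has mean $P(\mathcal H_\sigma>u)/\overline G(u)$. By (3.1) and (3.7),

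$$\limsup_{u\to\infty}|D_u|\le\varepsilon\sigma^2e^{\varepsilon\sigma+\alpha Z_\sigma}\qquad\text{a.s.}$$

Since $Z$ has bounded jumps, $\log Ee^{\beta Z_1}$ is finite and continuous in $\beta$. It is at most $\rho$ at $\beta=\alpha$, hence at most $\rho+\varepsilon$ for some $\beta>\alpha$. By Lemma 3.3(i) and (3.7), every $|D_u|$ is bounded by one constant multiple of $e^{\beta Z_\sigma}(1+\sigma e^{\varepsilon\sigma})$. This variable is integrable because $\rho+2\varepsilon<\gamma$. The reverse Fatou lemma gives

$$\limsup_{u\to\infty}E|D_u|\le\varepsilon E[\sigma^2e^{(\rho+\varepsilon)\sigma}].$$

Replacing $Z_\sigma$ by $\mathcal H_\sigma$ in the second term of $D_u$ changes it by at most $\sigma e^{\alpha\mathcal H_\sigma}\mathbf 1_{\{J_\sigma>0\}}$. So the modulus of the expression in (3.4) has upper limit at most

$$\varepsilon E[\sigma^2e^{(\rho+\varepsilon)\sigma}]+E[\sigma e^{\alpha\mathcal H_\sigma};\mathcal H_\sigma>a].$$

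Since $E[\sigma e^{\alpha\mathcal H_\sigma}]=E[\sigma e^{\rho\sigma}]<\infty$, it remains to let $a\to\infty$ and then $\varepsilon\downarrow0$. $\square$

**4. Main results.** The following are Theorems 4.1, 4.2 and 4.4 of [12], where $e^\rho$ is written $\delta_\alpha(\mathcal H)$. Besides (2.1), the hypothesis is

$$\overline\Pi\in\mathcal S^{(\alpha)}\qquad\text{and}\qquad\kappa=q-\rho>0. \tag{4.1}$$

The second part is the non-Cramér condition $e^{-q}Ee^{\alpha\mathcal H_1}<1$. It always holds when $\alpha=0$.

THEOREM 4.1 (Ruin probability, $\alpha\ge0$). *Condition (4.1) holds if and only if $\psi\in\mathcal S^{(\alpha)}$. In that case, as $u\to\infty$,*

$$\psi(u)\sim\frac q{\kappa^2}\,\overline\Pi(u)\sim\frac q{\kappa^2e^\rho}\,P(\mathcal H_1>u). \tag{4.2}$$

THEOREM 4.2 (Limit laws at ruin, $\alpha\ge0$). *Suppose that (4.1) holds.*

(i) *For every $x>0$,*

$$\lim_{u\to\infty}P^{(u)}(O_u>x)=g(x):=\frac{e^{-\alpha x}}q\Bigl(\kappa+\int_{(x,\infty)}(e^{\alpha y}-e^{\alpha x})\,\Pi(dy)\Bigr).$$

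(ii) *For every $t\ge0$,*

$$\lim_{u\to\infty}P^{(u)}(L_{\tau(u)}>t)=e^{-\kappa t}\Bigl(1+\frac{t\kappa\rho}q\Bigr).$$

(iii) *For every $z\ge0$,*

$$\lim_{u\to\infty}P^{(u)}(\mathcal H_{T(u)-}\le z)=\frac{\kappa^2}q\int_{[0,z]}e^{\alpha y}\,V(dy).$$

When $\alpha=0$ we have $g\equiv1$, and the next theorem is more informative than part (i).

THEOREM 4.3 (Overshoot, $\alpha=0$). *If $\overline\Pi\in\mathcal S^{(0)}$, then*

$$\lim_{u\to\infty}\,\sup_{x\ge0}\,\Bigl|P^{(u)}(O_u>x)-\frac{\overline\Pi(u+x)}{\overline\Pi(u)}\Bigr|=0.$$

REMARK 4.4. The statements differ from those of [12] in two small ways. There, the uniformity in Theorem 4.3 is asserted only for $x$ bounded away from $0$. Also, the integral in Theorem 4.2(iii) is printed over $(0,z]$. This matters only when $V(\{0\})>0$, that is, when $\mathcal H$ is compound Poisson. The closed interval is then the correct one, and it is the one used in [6].

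**5. Notes and comments.** For $\alpha=0$, the criterion (3.2) and its iteration (3.6) correspond to Lemmas 2.3 and 2.4 of Denisov, Dieker and Shneer [5], who used them for large deviations of random walks. The equality $d=2m$ has a long history, told by Foss and Korshunov [9]. Our proof of it is a variant of their argument with subadditive weights, which goes back to Rudin [16]. Lemma 3.3(i) is Potter's bound, and Lemma 3.3(iii) is in Embrechts and Goldie [7].

Separating small from large jumps is standard in this subject, and the treatment of $Z_\sigma$ by dominated convergence is an additive form of Breiman's argument [3]. The converse in Theorem 4.1 is a deconvolution problem. Watanabe [19] handles related problems by Wiener's approximation theorem, whereas our kernel is the square of a resolvent and can be removed by differencing.

The first passage identity (6.4) below is also known; see Darling, Liggett and Taylor [4] and Alili and Kyprianou [1]. It reduces Theorem 4.2(i) to the property (3.1) of $\psi$, whose importance for limit laws at ruin was stressed by Griffin [10].

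The contribution of this paper is the way these ingredients are combined. In particular, Proposition 3.4 assumes only domination, which lets one estimate serve both halves of Theorem 4.1.

**6. Proofs.**

PROOF OF THEOREM 4.1. Assume (4.1). The limit in (3.5) is $q/\kappa^2$ for $\sigma=\mathbf e$ and $e^\rho$ for $\sigma=1$. This is (4.2), and $\psi\in\mathcal S^{(\alpha)}$ by Lemma 3.3(iii).

Conversely, let $\psi\in\mathcal S^{(\alpha)}$. Then $Ee^{\alpha M}<\infty$ by Lemma 3.3(ii), so $\kappa>0$ by (2.3). A jump of $\mathcal H$ larger than $u$ before time $\mathbf e$ forces $M>u$, whence

$$\psi(u)\ge\frac{\overline\Pi(u)}{q+\overline\Pi(u)}.$$

Proposition 3.4 therefore applies to $G=K\,P(M\in\cdot)$, where $K=q+\overline\Pi(1)$. By Lemma 3.3(iii), it is enough to show that $r=\overline{\Pi_1}/\overline G$ has a positive limit at infinity.

For bounded Borel $f$ on $\mathbb R$, put

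$$Q_tf(u)=e^{-qt}E\bigl[e^{\alpha\mathcal H_t}f(u-\mathcal H_t)\bigr].$$

Then $Q_sQ_t=Q_{s+t}$ and $Q_t1=e^{-\kappa t}$. If $f$ has limit $l$ at $+\infty$, then $Q_tf$ has limit $le^{-\kappa t}$, by dominated convergence. With $\sigma=\mathbf e$, (3.4) reads

$$\int_0^\infty t\,Q_tr(u)\,dt\longrightarrow\ell:=\frac1{qK},\qquad u\to\infty. \tag{6.1}$$

The left-hand side is a bounded function of $u$, and applying $Q_s$ to it replaces the weight $t$ by $(t-s)^+$. For $h>0$, applying $h^{-2}(I-2Q_h+Q_{2h})$ thus replaces the weight by

$$h^{-2}\bigl(t-2(t-h)^++(t-2h)^+\bigr),$$

which is the triangular probability density on $[0,2h]$. If $\xi$ has this density and is independent of $\mathcal H$, we obtain

$$E\bigl[e^{-q\xi}e^{\alpha\mathcal H_\xi}r(u-\mathcal H_\xi)\bigr]\longrightarrow\ell_h:=\ell\Bigl(\frac{1-e^{-\kappa h}}h\Bigr)^2. \tag{6.2}$$

Monotonicity removes the remaining average. For fixed $y$, (3.1) gives $e^{\alpha y}r(u-y)=\overline{\Pi_1}(u-y)/\overline G(u)+o(1)$. Hence, for fixed $y\le z$,

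$$e^{\alpha y}r(u-y)\le e^{\alpha z}r(u-z)+o(1),\qquad u\to\infty. \tag{6.3}$$

Let $r^*$ and $r_*$ be the upper and lower limits of $r$ at $+\infty$. Take $u_n\to\infty$ with $r(u_n)\to r^*$. Fatou's lemma in (6.2), together with (6.3) for $y=0$, gives

$$e^{-2qh}\,r^*\le\ell_h.$$

Next fix $\eta>0$ and take $u_n\to\infty$ with $r(u_n-\eta)\to r_*$. The integrand in (6.2) is at most $e^{\alpha\mathcal H_{2h}}$, which is integrable. The reverse Fatou lemma, together with (6.3) for $z=\eta$, gives

$$\ell_h\le e^{\alpha\eta}\,r_*+E\bigl[e^{\alpha\mathcal H_{2h}};\mathcal H_{2h}>\eta\bigr].$$

The last term tends to $0$ as $h\downarrow0$, by dominated convergence. Letting $h\downarrow0$ and then $\eta\downarrow0$, we find $r^*\le\ell\kappa^2\le r_*$. Thus $r(u)\to\ell\kappa^2>0$, as required. $\square$

PROOF OF THEOREM 4.2. (i) By the strong Markov property at $\tau(u)$, the variable $M-u$ is, under $P^{(u)}$, the sum of $O_u$ and an independent variable with the unconditioned law of $M$. By (2.3), for $\lambda>0$,

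$$E^{(u)}e^{-\lambda(M-u)}=\frac q{q-\varphi(-\lambda)}\,E^{(u)}e^{-\lambda O_u}. \tag{6.4}$$

Theorem 4.1 gives $P^{(u)}(M-u>x)=\psi(u+x)/\psi(u)\to e^{-\alpha x}$ for $x\ge0$. So the left-hand side of (6.4) tends to $\alpha/(\alpha+\lambda)$, also when $\alpha=0$. Consequently

$$\int_0^\infty\lambda e^{-\lambda x}P^{(u)}(O_u>x)\,dx=1-E^{(u)}e^{-\lambda O_u}\longrightarrow\frac{\lambda q+\alpha\varphi(-\lambda)}{q(\alpha+\lambda)}. \tag{6.5}$$

To identify the limit, write $qg(x)=\kappa e^{-\alpha x}+\int(e^{\alpha(y-x)}-1)^+\,\Pi(dy)$. This shows that $g$ is continuous on $(0,\infty)$. Moreover,

$$\int_0^y\lambda e^{-\lambda x}\bigl(e^{\alpha(y-x)}-1\bigr)\,dx=\frac{\lambda(e^{\alpha y}-1)+\alpha(e^{-\lambda y}-1)}{\alpha+\lambda}.$$

By (2.2), the $\Pi$-integral of the numerator is $\lambda\rho+\alpha\varphi(-\lambda)$, since the drift terms cancel. As $\kappa+\rho=q$, the limit in (6.5) equals $\int_0^\infty\lambda e^{-\lambda x}g(x)\,dx$.

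By Helly's theorem, any sequence of levels tending to infinity has a subsequence along which the monotone functions $x\mapsto P^{(u)}(O_u>x)$ converge pointwise. By uniqueness of Laplace transforms, the limit equals $g$ almost everywhere. Since the limit is monotone and $g$ is continuous, they agree on all of $(0,\infty)$.

(ii) For $s>t$ we have $\{\mathcal H_t>u\}\subset\{T(u)\le t\}\subset\{\mathcal H_s>u\}$. Applying (3.5) and letting $s\downarrow t$ gives $P(T(u)\le t)/\overline\Pi(u)\to te^{\rho t}$. By (2.4) and the lack of memory of $\mathbf e$,

$$P(t<T(u)<\mathbf e)=e^{-qt}\bigl[P(\mathcal H_{t+\mathbf e}>u)-P(T(u)\le t)\bigr].$$

Now (3.5) with $\sigma=t+\mathbf e$ yields

$$\frac{P(t<T(u)<\mathbf e)}{\overline\Pi(u)}\longrightarrow e^{-\kappa t}\Bigl(\frac{tq}\kappa+\frac q{\kappa^2}-t\Bigr)=\frac q{\kappa^2}\,e^{-\kappa t}\Bigl(1+\frac{t\kappa\rho}q\Bigr).$$

The claim follows from (4.2).

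(iii) Let $\eta>0$ and $u>z+\eta$. The event $\{\mathcal H_{T(u)-}\le z,\ T(u)<\mathbf e\}$ occurs if $\mathcal H$ jumps from $[0,z]$ into $(u,\infty)$ before time $\mathbf e$. It occurs only if $\mathcal H$ jumps from $[0,z]$ into $[u,\infty)$ before that time. There is at most one such jump. By (2.5), the probability of the event therefore lies between

$$\int_{[0,z]}\overline\Pi(u-y)\,V(dy)\qquad\text{and}\qquad\int_{[0,z]}\overline\Pi(u-\eta-y)\,V(dy).$$

Divide by $\psi(u)$ and use (3.1), (4.2) and bounded convergence. The first bound tends to the asserted limit, and the second to $e^{\alpha\eta}$ times that limit. Let $\eta\downarrow0$. $\square$

PROOF OF THEOREM 4.3. Let $x\ge0$. Before time $\mathbf e$, at most one jump of $\mathcal H$ starts in $[0,u]$ and has size greater than $u+x$. Such a jump causes ruin with $O_u>x$, which in turn forces $M>u+x$. By (2.5),

$$V([0,u])\,\overline\Pi(u+x)\le\psi(u)\,P^{(u)}(O_u>x)\le\psi(u+x).$$

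Here $V([0,u])\to1/q$, and $\psi\sim\overline\Pi/q$ by (4.2). After division by $\psi(u)$, both outer terms are $(1+o(1))\,\overline\Pi(u+x)/\overline\Pi(u)$, uniformly in $x\ge0$. Since $\overline\Pi(u+x)/\overline\Pi(u)\le1$, the result follows. $\square$
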